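\documentclass{article}

\usepackage{mathrsfs}
\usepackage{amsmath, amsthm, amssymb, amsfonts}

\renewcommand{\P}{\mathbf P}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Hilb}{{\mathscr H}}
\newcommand{\Grass}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Bor}{\mathbf{B}}
\newcommand{\Tor}{\mathbf{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dd}{\mathfrak{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
\Large \bf On Galligo's theorem to all orders and the Borel-fixed
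infinitely near points of the Hilbert scheme
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{4in}
\centerline{\bf Abstract}

\small
A weight vector $w$ moves an ideal in generic coordinates along a path on
the Hilbert scheme. Blowing up the limit of this path repeatedly gives its
infinitely near points $p_0,p_1,p_2,\ldots$ For generic $w$, Galligo proved
that $p_0$ is Borel-fixed and Sherman proved that $p_1$ is. We give a
necessary and sufficient condition for $p_0,\ldots,p_k$ to be Borel-fixed,
for every $k$ and in every characteristic. We deduce that for generic $w$ the
whole infinite sequence is Borel-fixed as soon as $p_0$ and $p_1$ each avoid
one explicit coincidence. Neither hypothesis can be dropped, and without them
even $p_2$ can move. We also find the exact range of weights for which the
whole sequence is fixed whenever the stabilizer of $p_0$ is the Borel group.
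\end{minipage}
\end{center}


\section{Introduction}

In this paper we extend Galligo's theorem to infinitesimal neighborhoods of
every order. A weight vector $w$ with $w_0>\cdots>w_n$ defines a one-parameter
subgroup of $\GL_{n+1}$, which carries an ideal along a path on the Hilbert
scheme to its initial ideal $J$. When $w$ and the coordinates are generic, the
limit $p_0$ of the path is Borel-fixed by Galligo \cite{galligo}, and by Bayer
and Stillman \cite{bs} in positive characteristic. Sherman
\cite[Theorem 8.3]{sherman} proved in characteristic $0$ that the tangent
direction of the path is Borel-fixed too. As he observes, this direction is a
point $p_1$ of the blowup at $p_0$. Blowing up again and again we obtain points
$p_2,p_3,\ldots$, and we ask whether they are Borel-fixed.

Suppose that the gaps $a_j=w_{j-1}-w_j$ are linearly independent over
$\mathbf Q$, and let $a_i$ be the smallest. (For any fixed order, generic
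integer weights do equally well.) Our main result, theorem \ref{main}, says
that in any characteristic \emph{all of the points $p_k$ are Borel-fixed,
unless $J$ is symmetric in $x_{i-1}$ and $x_i$, or the tangent vector has the
torus weight of $x_i/x_{i-1}$}. In positive characteristic the symmetry is
meant infinitesimally. Thus two conditions, of order zero and order one, give
Galligo's theorem to infinite order. They hold, for example, for every
sufficiently large set of general points in $\P^n$, $n\geq2$, in
characteristic $0$.

The unconditional statement is false. In characteristic $0$, for $n\geq2$, we
construct a counterexample for every such $w$. The first point which moves can
be any $p_k$ with $k\geq2$, so order one is the highest order which works for
all ideals and all generic weights. We also determine exactly the weights which
work for all ideals such that the stabilizer of $p_0$ is the Borel group. In
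$\P^2$ there are none, in $\P^3$ the condition is $w_0-w_3\leq4a_i$, and in
$\P^4$ they form a region with infinitely many faces.

All of this rests on an exact criterion, theorem \ref{criterion}, which holds
for every weight and every characteristic. In characteristic $0$ it reads as
follows. Let $U_\alpha$ be the subgroup belonging to a positive root $\alpha$,
and let $\mu_k$ be the multiplicity of the path at $p_k$. Let $p_j$ be the first
of the points which changes when the generic coordinates are altered by
$U_\alpha$. Then $U_\alpha$ fixes $p_0,\ldots,p_k$ if and only if
\[
   \mu_j+\mu_{j+1}+\cdots+\mu_{k-1}<w\cdot\alpha .
\]

The other extensions of Galligo's theorem that we know in this direction
concern $p_0$. Caviglia and Sbarra \cite[Theorem 3.2]{cs} showed for arbitrary
weights that $p_0$ is fixed by the groups $U_\alpha$ with $w\cdot\alpha>0$, and
Hyeon and Park \cite{hp} treat Galligo's theorem geometrically, by Schubert
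cells and one-parameter subgroups. The theorems of Caviglia--Sbarra and of
Sherman follow from the cases $k=0$ and $k=1$ of our criterion. We know of no
earlier result for $k\geq2$.

The plan is the following. Sections \ref{sec:hilb} and \ref{sec:near} fix
notation for the Hilbert scheme and for infinitely near points. Section
\ref{sec:alg} treats the subtractive algorithm which produces the
multiplicities. In section \ref{sec:coord} we write down coordinates at each
$p_k$, and in section \ref{sec:crit} we use them to prove the criterion.
Section \ref{sec:ex} contains the counterexamples, and section \ref{sec:main}
the main theorem.


\section{The Hilbert scheme}\label{sec:hilb}

Let $K$ be an algebraically closed field of any characteristic and let
$S=K[x_0,\ldots,x_n]$. The group $G=\GL(n+1,K)$ acts on $S$ by
$gx_j=\sum_ig_{ij}x_i$. We write $\Tor\subset\Bor$ for the diagonal and the
upper-triangular matrices. Let $E_0,\ldots,E_n$ be the standard basis of
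$\mathbf Z^{n+1}$. For a \emph{root} $\alpha=E_i-E_j$, $i\neq j$, let
$u_\alpha(s)$ send $x_j$ to $x_j+sx_i$ and fix the other variables, and let
$U_\alpha=\{u_\alpha(s)\mid s\in K\}$. The root is \emph{positive} if $i<j$.
Set $\D_j=E_{j-1}-E_j$ for $1\leq j\leq n$. The group $\Bor$ is generated by
$\Tor$ and the $U_{\D_j}$.

A \emph{weight vector} is an element $w\in\mathbf R^{n+1}$ with
$w_0\geq\cdots\geq w_n$. Its \emph{gaps} are the numbers $a_j=w\cdot\D_j$. We
call $w$ \emph{irrational} if the gaps are linearly independent over
$\mathbf Q$. As in \cite{sherman}, $w$ \emph{distinguishes monomials in degree
$d$} if the monomials $\x^A$ of degree $d$ have distinct weights $w\cdot A$.
An irrational $w$ does so in every degree.

Let $\Hilb$ be a Hilbert scheme of subschemes of $\P^n$, and let $m\geq1$ be at
least its Gotzmann number. Sending a saturated ideal $I$ to $I_m$ is a
$G$-equivariant closed embedding of $\Hilb$ in a Grassmannian $\Grass(r,S_m)$
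\cite{gotzmann}. Fix a point $z=I_m$ of $\Hilb$ and a weight vector $w$.

Order the monomials of degree $m$ by weight, breaking ties lexicographically.
Let $\F$ be the set of exponents of the leading monomials of $gI_m$ for general
$g$, and let $\R$ be the set of the remaining exponents. The subspaces with a
basis
\[
   \x^A+\sum_{B\in\R}c_{AB}\x^B,\qquad A\in\F,
\]
form an open subset $W_0$ of the Grassmannian. It is an affine space with
coordinates $c_{AB}$. Call a coordinate \emph{essential} if it does not vanish
identically on $Gz\cap W_0$. By the choice of $\F$, an essential $c_{AB}$ has
$w\cdot(A-B)\geq0$. Our notion of generic coordinates is given by the dense open
set
\[
   \Omega=\{g\in G\mid gz\in W_0\text{ and no essential coordinate vanishes
   at }gz\}.
\]
Note that $\Tor\Omega=\Omega$. Each $c_{AB}$ is, up to sign, a quotient of two
Pl\"ucker coordinates, so $\Omega$ contains the open set used in \cite{sherman}.

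For example, suppose $z$ consists of $d$ general points. The matrix of values of
the degree $m$ monomials at these points has no vanishing maximal minor, since
distinct monomials are linearly independent functions. So no Pl\"ucker
coordinate of $I_m$ vanishes. Hence $\R$ consists of the $d$ smallest monomials
(compare \cite{conca}) and every $c_{AB}$ is essential.

By a \emph{monomial function} we mean a Laurent monomial
$y=\prod c_{AB}^{\,k_{AB}}$ in the essential coordinates. Its \emph{type} is
$\beta=\sum k_{AB}(A-B)$ and its \emph{value} is $v(y)=w\cdot\beta$. We write
$y(g)$ for $y(gz)$. This is a nowhere vanishing regular function on $\Omega$,
and
\begin{equation}\label{torus}
   y(\delta g)=\delta^{-\beta}y(g)\qquad\text{for diagonal }\delta .
\end{equation}


\section{Infinitely near points}\label{sec:near}

To allow real weights, let $L$ be the fraction field of the ring of finite sums
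$\sum c_bt^b$ with $c_b\in K$ and $b\in\mathbf R$. The least exponent defines a
valuation $\ord$ on $L$, whose valuation ring $\O$ has residue field $K$. A
\emph{path} on a projective scheme is an $L$-point. It extends uniquely to an
$\O$-point, whose reduction is the \emph{limit} of the path.

Let $\lambda$ be the diagonal matrix with entries $t^{-w_0},\ldots,t^{-w_n}$.
For $g\in\Omega$ we study the path
\[
   \gamma=\lambda gz,
\]
whose limit $p_0$ is the point of the initial ideal $J=\init_w(gI)$. By
(\ref{torus}), a monomial function $y$ equals $t^{v(y)}y(g)$ on $\gamma$. We
always assume that $\gamma$ is not constant. We will use the familiar identity
\begin{equation}\label{commute}
   u_\alpha(s)\,\lambda=\lambda\,u_\alpha(st^{w\cdot\alpha}).
\end{equation}

Set $X_0=\Grass(r,S_m)$. Given $p_k\in X_k$, let $X_{k+1}$ be the blowup of $X_k$
at $p_k$. Being non-constant, $\gamma$ lifts uniquely to $X_{k+1}$, and we let
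$p_{k+1}$ be the limit of the lift. The points $p_0,p_1,\ldots$ are the
\emph{infinitely near points} of $\gamma$. The \emph{multiplicity} of $\gamma$
at $p_k$ is the least order along $\gamma$ of an element of the maximal ideal of
$p_k$. The successive blowups of $\Hilb$ are closed subschemes of the $X_k$, so
working with the Grassmannian changes none of these notions.

If $h\in G$ fixes $p_0$ then it acts on $X_1$; if it also fixes $p_1$ then it
acts on $X_2$; and so on. This explains what it means for $h$ to fix
$p_0,\ldots,p_k$. By induction on $k$, it does so if and only if the first $k+1$
infinitely near points of $h\gamma$ are $p_0,\ldots,p_k$.

The point $p_1$ is the line spanned by the \emph{tangent vector} of $\gamma$.
The non-zero entries of this vector are the $c_{AB}(g)$ for the essential
coordinates of least positive value. If $w$ distinguishes monomials in degree
$2m$, these coordinates all have the same type, which we call the \emph{type of
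the tangent vector}. (Our sign is opposite to that of
\cite[Section 6]{sherman}.) Type $\D_i$ means that the first order deformation
has the form $\x^A+\e c_A\x^Ax_i/x_{i-1}$.


\section{The subtractive algorithm}\label{sec:alg}

Let $\Sigma$ be a finite non-empty set of positive real numbers. Starting from
$\Sigma_0=\Sigma$, define
\[
   \mu_k=\min\Sigma_k,\qquad
   \Sigma_{k+1}=\{\mu_k\}\cup\{v-\mu_k\mid v\in\Sigma_k,\ v>\mu_k\},
\]
and set $\tau(\Sigma)=\sum_{k\geq0}\mu_k\in(0,\infty]$.

For integers this is essentially Du Val's algorithm for the multiplicity
sequence of a branch (see \cite{sertoz}). For real numbers it is known as the
fully subtractive algorithm (see \cite{as}). That the sum of the multiplicities
converges when there are two rationally independent values is known from the
theory of quadratic transforms; see \cite[Section 7]{hkt} and \cite{hot}. We
prove the facts that we need.

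\begin{lemma}\label{tau}
\begin{itemize}
\item[(i)] If every element of $\Sigma'$ is a sum of elements of $\Sigma$, then
$\tau(\Sigma)\leq\tau(\Sigma')$.
\item[(ii)] If $b/b'$ is irrational then $\tau\{b,b'\}=b+b'$.
\item[(iii)] For $c>0$, either $\tau(\Sigma\cup\{c\})=\tau(\Sigma)\leq c$, or
both numbers exceed $c$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\Gamma_k$ be the monoid generated by $\Sigma_k$. Then
$\Gamma_k\subseteq\Gamma_{k+1}$, and $v-\mu_k\in\Gamma_{k+1}$ for each non-zero
$v\in\Gamma_k$. Suppose that $\tau(\Sigma')<\tau(\Sigma)$. We construct
$0=k_0<k_1<\cdots$ such that
\[
   \Sigma'_l\subseteq\Gamma_{k_l},\qquad
   \mu'_0+\cdots+\mu'_{l-1}=\mu_0+\cdots+\mu_{k_l-1}.
\]
Given $k_l$, subtract $\mu_{k_l},\mu_{k_l+1},\ldots$ in turn from $\mu'_l$. As
long as the current remainder is positive, the next one lies in the next monoid
and so is non-negative. Our supposition gives $\mu'_l<\sum_{k\geq k_l}\mu_k$, so
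some remainder is zero. Thus $\mu'_l=\mu_{k_l}+\cdots+\mu_{k_{l+1}-1}$ for some
$k_{l+1}>k_l$. The same subtractions, applied to a larger $v\in\Sigma'_l$, show
that $v-\mu'_l\in\Gamma_{k_{l+1}}$. This completes the construction. Letting
$l\to\infty$ we get $\tau(\Sigma')=\tau(\Sigma)$, a contradiction.

(ii) Here the algorithm is Euclid's. Each $\Sigma_k$ has two elements, their sum
drops by $\mu_k$ at the next step, and both tend to $0$.

(iii) The runs on $\Sigma$ and on $\Sigma\cup\{c\}$ have the same minima until
the extra entry $c-\mu_0-\cdots-\mu_{k-1}$ is minimal. If this never happens, the
two sums agree and are at most $c$. If it happens at step $k$, then in both runs
the first $k+1$ minima already add up to at least $c$.
\end{proof}

From now on $\Sigma$ denotes the set of positive values of the essential
coordinates, and the $\mu_k$ are the corresponding minima.

Suppose $w$ distinguishes monomials in degree $m$, so that $J_m$ is spanned by
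the $\x^A$ with $A\in\F$. We say that $J$ is \emph{asymmetric at $j$} if the
operator $x_j\,\partial/\partial x_{j-1}$ does not preserve $J_m$. In
characteristic $0$, since $J_m$ is Borel-fixed, this says that exchanging
$x_{j-1}$ and $x_j$ changes $J_m$. In that case $J$ is asymmetric at every index
exactly when the stabilizer of $p_0$ is $\Bor$.

\begin{lemma}\label{asym}
If $J$ is asymmetric at $j$ then $a_j\in\Sigma$.
\end{lemma}

\begin{proof}
The curve $s\mapsto u_{-\D_j}(s)p_0$ lies in the closure of $Gz$. Its tangent
vector at $s=0$ is the map $J_m\to S_m/J_m$ induced by
$x_j\,\partial/\partial x_{j-1}$. This map is non-zero, so some $c_{AB}$ with
$A-B=\D_j$ does not vanish on the curve. That coordinate is essential and has
value $a_j$.
\end{proof}


\section{Coordinates at an infinitely near point}\label{sec:coord}

We now run the subtractive algorithm on the functions themselves. Let $\Y_0$ be
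the set of essential coordinates of positive value, and $\M_0$ the set of those
of value zero. Given $\Y_k$, choose $\pi_k\in\Y_k$ of least value and form the
quotients $y/\pi_k$ for $y\in\Y_k\setminus\{\pi_k\}$. The quotients of value
zero make up $\M_{k+1}$. The others, together with $\pi_k$, make up $\Y_{k+1}$.
The set of values on $\Y_k$ is $\Sigma_k$, so $v(\pi_k)=\mu_k$.

We call the elements of $\M_j$ the \emph{moduli of stage $j$}. They are monomial
functions, and the construction does not involve $g$. There are only finitely
many moduli altogether, because $\#\Y_k=\#\Y_{k+1}+\#\M_{k+1}$. Below, empty sums
are $0$ and empty products are $1$.

\begin{lemma}\label{chart}
For $g\in\Omega$, the variety $X_k$ contains an open affine space $W_k$ with
origin $p_k$ and with the following coordinates:
\begin{itemize}
\item[(1)] the functions $y\in\Y_k$;
\item[(2)] $(\rho-\rho(g))/(\pi_j\cdots\pi_{k-1})$, for $j\leq k$ and
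$\rho\in\M_j$;
\item[(3)] $c_{AB}/(\pi_0\cdots\pi_{k-1})$, for $c_{AB}$ not essential.
\end{itemize}
The multiplicity of $\gamma$ at $p_k$ is $\mu_k$.
\end{lemma}

\begin{proof}
On $\gamma$ the functions (2) and (3) vanish, while $y\in\Y_k$ has order
$v(y)>0$. So once these functions are known to be the coordinates of a chart
containing the lift of $\gamma$, the origin is $p_k$ and the multiplicity is
$\mu_k$.

For $k=0$ they are translates of the coordinates of $W_0$. Given $W_k$, take for
$W_{k+1}$ the standard chart of its blowup whose coordinates are $\pi_k$ and the
quotients of all the other coordinates by $\pi_k$. It contains the lift of every
path in $W_k$ on which $\pi_k\neq0$. Subtracting $\rho(g)$ from each coordinate
$\rho\in\M_{k+1}$ gives the list for $k+1$.
\end{proof}

The next lemma compares $\gamma$ with the path obtained from another change of
coordinates, which is allowed to depend on $t$.

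\begin{lemma}\label{compare}
Let $g\in\Omega$ and let $g'$ be an $\O$-point of $\Omega$. The first $k+1$
infinitely near points of $\lambda g'z$ are $p_0,\ldots,p_k$ if and only if
\[
   \ord\bigl(\rho(g')-\rho(g)\bigr)>\mu_j+\cdots+\mu_{k-1}
   \qquad\text{for all }j\leq k,\ \rho\in\M_j .
\]
\end{lemma}

\begin{proof}
For a monomial function $y$, the element $y(g')$ is a unit of $\O$. So on
$\lambda g'z$ the function $y$ equals $t^{v(y)}y(g')$ and has order $v(y)$. In
particular this path is not constant, no $\pi_l$ vanishes on it, and its lift to
$X_k$ lies in $W_k$. Since $p_k$ maps to each earlier $p_l$, the path has the
stated infinitely near points exactly when this lift has limit $p_k$. This means
that all the coordinates of lemma \ref{chart} have positive order on it. Those of
kind (1) do, and those of kind (3) vanish. A coordinate of kind (2) has order
$\ord(\rho(g')-\rho(g))-(\mu_j+\cdots+\mu_{k-1})$.
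\end{proof}


\section{The Borel-fixed infinitely near points}\label{sec:crit}

For $g\in\Omega$, a root $\alpha$ and a modulus $\rho$, let
$e_\alpha(\rho)\in\{1,2,\ldots,\infty\}$ be the order of vanishing at $s=0$ of
the rational function $\rho(u_\alpha(s)g)-\rho(g)$.

\begin{theorem}\label{criterion}
Let $w$ be any weight vector, let $g\in\Omega$ and $k\geq0$, and let $\alpha$ be
a root with $w\cdot\alpha>0$.
\begin{itemize}
\item[(i)] $\Tor$ fixes $p_0,\ldots,p_k$ if and only if every modulus of stage
at most $k$ has type $0$.
\item[(ii)] $U_\alpha$ fixes $p_0,\ldots,p_k$ if and only if
\[
   \mu_j+\cdots+\mu_{k-1}<e_\alpha(\rho)\;w\cdot\alpha
   \qquad\text{for all }j\leq k,\ \rho\in\M_j .
\]
\item[(iii)] In characteristic $0$ there is a dense open subset of $\Omega$,
independent of $k$, on which every $e_\alpha(\rho)$ is $1$ or $\infty$. For $g$
in this set, let $j$ be the least index for which the $j$th infinitely near point
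of $\lambda u_\alpha(s)gz$ differs from $p_j$ for general $s$. Then $U_\alpha$
fixes $p_0,\ldots,p_k$ if and only if $\mu_j+\cdots+\mu_{k-1}<w\cdot\alpha$. If
there is no such $j$, then $U_\alpha$ fixes all of the points.
\end{itemize}
\end{theorem}

\begin{proof}
(i) For $\delta\in\Tor$ we have $\delta\gamma=\lambda\delta gz$. When $g'$ does
not depend on $t$, the condition in lemma \ref{compare} says that
$\rho(g')=\rho(g)$ for all moduli of stage at most $k$. Take $g'=\delta g$ and
use (\ref{torus}).

(ii) Let $0\neq s\in K$. By (\ref{commute}) we have
$u_\alpha(s)\gamma=\lambda g'z$, where $g'=u_\alpha(st^{w\cdot\alpha})g$. This is
an $\O$-point of $G$ reducing to $g$, hence an $\O$-point of $\Omega$. The order
of $\rho(g')-\rho(g)$ is $e_\alpha(\rho)\,w\cdot\alpha$. Now apply lemma
\ref{compare}.

(iii) Let $D(g)$ be the derivative of $\rho(u_\alpha(s)g)$ at $s=0$. It is a
regular function on $\Omega$, and the derivative at a general $s$ is
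$D(u_\alpha(s)g)$. So if $D$ vanishes identically then $e_\alpha(\rho)=\infty$
for all $g$. Otherwise $e_\alpha(\rho)=1$ wherever $D\neq0$. There are finitely
many pairs $(\rho,\alpha)$, which gives the open set. By lemma \ref{compare} with
$g'=u_\alpha(s)g$, the index $j$ is the least stage of a modulus with
$e_\alpha(\rho)=1$. The inequality in (ii) for this modulus implies all the
others.
\end{proof}

When $w_0>\cdots>w_n$, parts (i) and (ii) with $\alpha=\D_1,\ldots,\D_n$ decide
whether $p_0,\ldots,p_k$ are Borel-fixed. The earlier theorems are the cases in
which the sums that matter are empty.

\begin{corollary}\label{first}
Let $g\in\Omega$ and $w\cdot\alpha>0$. If $p_0,\ldots,p_{k-1}$ do not depend on
the choice of $g\in\Omega$, then $U_\alpha$ fixes $p_0,\ldots,p_k$. In particular:
\begin{itemize}
\item[(i)] $U_\alpha$ always fixes $p_0$.
\item[(ii)] If $J_m$ is spanned by monomials, $U_\alpha$ fixes the tangent vector.
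\item[(iii)] If $w$ distinguishes monomials in degree $2m$ (or $m$, when $r=1$),
the tangent vector is an eigenvector for $\Bor$.
\end{itemize}
\end{corollary}

\begin{proof}
By lemma \ref{compare} the moduli of stage less than $k$ are constant on
$\Omega$, and for those of stage $k$ the sum in theorem \ref{criterion}(ii) is
empty. For (i) take $k=0$. In (ii), $p_0$ is the origin of the chart with
coordinates $c_{AB}$, so $\M_0$ is empty and we may take $k=1$. A unipotent group
fixes each of its eigenvectors. In (iii), $\M_0$ is again empty. A modulus
$c_{AB}/c_{A'B'}$ of stage $1$ has $w\cdot(A+B')=w\cdot(A'+B)$, with $A=A'$ if
$r=1$, so its type is $0$.
\end{proof}

Part (i) is the theorem of Caviglia and Sbarra, read on the Hilbert scheme. Part
(iii) is Sherman's theorem, now in any characteristic and with his degree $rm$
lowered to $\min(r,2)\,m$. Part (ii) covers the weights on the walls of his first
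order Gr\"obner fan which lie inside a chamber of the usual one.

Let us see the criterion at work on three non-collinear points of $\P^2$, in
characteristic $0$. Take $w$ irrational with $a_2>3a_1$, and use the affine
coordinates $x=x_0/x_2$ and $y=x_1/x_2$. By the example in section
\ref{sec:hilb}, the standard monomials are $1,y,x$ and all coordinates are
essential. The coordinate $c_{y^2,x}$ has value $a_2-a_1$, both $c_{y^2,y}$ and
$c_{xy,x}$ have value $a_2$, and every other value is at least $a_2+a_1$. Hence
\[
   \mu_0=a_2-a_1,\qquad\mu_1=\mu_2=a_1,
\]
and we may take $\rho=c_{xy,x}/c_{y^2,y}$ as a modulus of stage $2$. The
substitution $y\mapsto y+sx$ turns the ideal $(x^2-x,\ xy,\ y^2-y)$ into
\[
   \bigl(x^2-x,\ \ xy+sx,\ \ y^2-y-(s^2+s)x\bigr),
\]
where $\rho=-s$. So $\rho$ is not invariant under $U_{\D_1}$, and
$e_{\D_1}(\rho)=1$ for general $g$. As $\mu_2=a_1$, the point $p_3$ is not
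Borel-fixed. Note that the smallest gap is $a_1$, that the tangent vector has
type $\D_2-\D_1$, and that $J=(x_0,x_1)^2$ is symmetric in $x_0$ and $x_1$.


\section{A family of examples}\label{sec:ex}

In this section $K$ has characteristic $0$, $n\geq2$, and $w$ is irrational with
smallest gap $a=a_i$. We construct subschemes for which a modulus of stage $1$
varies under $U_{\D_i}$, which is the worst case allowed by theorem
\ref{criterion}.

For $1\leq j\leq n$ set $\pp_j=(x_0,\ldots,x_{j-1})$. For non-zero linear forms
$\ell,\ell'$ in $x_{i-1}$ and $x_i$ define
\[
   Q(\ell,\ell')=
   \begin{cases}
   \pp_{i-1}^2+\ell\,\pp_{i-1}+(\ell^2\ell') & \text{if } i\geq2,\\
   \ell\,\pp_2^2+(\ell\ell') & \text{if } i=1.
   \end{cases}
\]
In the first case set $\kappa=2$ and $i'=i-1$, and in the second set $\kappa=1$
and $i'=2$. Let $\dd$ be either $S$ or $\prod_{j\neq i}\pp_j$, and put
$I(\ell,\ell')=\dd\,Q(\ell,\ell')$. Let $z$ be the point of the subscheme
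defined by $I(x_{i-1},x_i)$, and take $m$ large. For instance, if $n=i=2$ and
$\dd=S$, the ideal is $(x_0^2,\,x_0x_1,\,x_1^2x_2)$. It defines a fat point of
length three together with a simple point.

\begin{lemma}\label{family}
For this $z$ we have $J_m=I(x_{i-1},x_{i-1})_m$, and:
\begin{itemize}
\item[(i)] every element of $\Sigma$ is a sum of gaps, and $\mu_0=a$;
\item[(ii)] for $j\neq i$, $a_j\in\Sigma$ if and only if $J$ is asymmetric at $j$;
\item[(iii)] for general $g$, the points $p_0,\ldots,p_k$ are Borel-fixed if and
only if $\mu_1+\cdots+\mu_{k-1}<a$.
\end{itemize}
\end{lemma}

\begin{proof}
Split $S$ into the \emph{blocks} $\x^CK[x_{i-1},x_i]_d$, where $\x^C$ is a
monomial in the other variables. A product of ideals $\pp_j$ with $j\neq i$ is a
sum of blocks. Since each of $1,\ell,\ell^\kappa\ell'$ divides the next,
$I(\ell,\ell')$ is the sum of its intersections with the blocks, and each
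intersection is either zero or consists of all multiples of one of these three
forms. Which case occurs does not depend on $\ell$ and $\ell'$.

Both $\ell^\kappa\ell'$ and $\ell$ occur in degree $m$. If $i\geq2$ they occur for
$\x^C=x_0^b$ and $\x^C=x_0^{b+1}$, where $b$ is the number of factors $\pp_j$ of
$\dd$ with $j<i$. If $i=1$ they occur for $\x^C$ a power of $x_n$, with $d=b+2$
and $d=b+3$, where $b$ is the number of all factors of $\dd$.

Let $P\subset G$ be the stabilizer of the ideals $\pp_j$, $j\neq i$. It acts on
the linear forms in $x_{i-1},x_i$ modulo $x_0,\ldots,x_{i-2}$. Adding multiples of
$x_0,\ldots,x_{i-2}$ to $\ell$ or $\ell'$ does not change $Q(\ell,\ell')$. So $P$
acts on the ideals $I(\ell,\ell')$ through this action on $\ell$ and $\ell'$. Let
$N$ be the group of lower-triangular unipotent matrices $h$ with $h_{i,i-1}=0$.
The set $NP$ is open and dense in $G$, so for general $g$ we have
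\begin{equation}\label{cell}
   gz=h\cdot I(x_{i-1}+\sigma x_i,\ x_{i-1}+\sigma'x_i)_m
\end{equation}
with $h\in N$ and with $\sigma,\sigma'$ distinct and non-zero.

An element of $N$ preserves leading terms. By the description of the blocks, the
right side of (\ref{cell}) therefore has, for all $h,\sigma,\sigma'$, a monic
basis whose leading monomials are the monomials of $I(x_{i-1},x_{i-1})_m$. This
identifies $J_m$. It also shows that each $c_{AB}$ is a polynomial in
$\sigma,\sigma'$ and the entries of $h$. By equivariance under $\Tor$, this
polynomial is homogeneous of type $A-B$, where $\sigma,\sigma'$ have type $\D_i$
and $h_{lj}$ has type $E_j-E_l$ for $l>j$. Hence every element of $\Sigma$ is a
sum of gaps.

For $j\neq i$, a coordinate of type $\D_j$ is a constant multiple of $h_{j,j-1}$.
If it is essential, then it has non-zero derivative along $u_{-\D_j}(s)p_0$, and
so $J$ is asymmetric at $j$. Together with lemma \ref{asym} this proves (ii).

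A coordinate of type $\D_i$ is a linear form in $\sigma$ and $\sigma'$, and can
be computed with $h=1$. In a block where the ideal consists of the multiples of
$f$, the element $\x^Cx_i^{d-\deg f}f$ belongs to the reduced basis. Its second
coefficient is $\sigma$ when $f=\ell$, and $\kappa\sigma+\sigma'$ when
$f=\ell^\kappa\ell'$. So these are two essential coordinates of value $a$, which
finishes (i).

Taking $\pi_0=\sigma$ we obtain the modulus $\rho=\kappa+\sigma'/\sigma$ of stage
$1$. The matrix $u_{\D_i}(s)$ normalizes $N$. It replaces $\sigma$ by
$\sigma/(1+s\sigma)$, and likewise for $\sigma'$. The derivative of $\rho$ at
$s=0$ is thus $(\sigma-\sigma')\sigma'/\sigma\neq0$, and $e_{\D_i}(\rho)=1$. By
theorem \ref{criterion} the inequality in (iii) is necessary. It is sufficient
because $\M_0$ is empty, all moduli have type $0$, and $w\cdot\alpha\geq a$ for
every positive root.
\end{proof}

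\begin{proposition}\label{small}
Let $\dd=S$, let $g$ be general, and set $q=\lfloor a/(a_{i'}-a)\rfloor$. Then
$J$ is asymmetric at $i$, the points $p_0,\ldots,p_{q+1}$ are Borel-fixed, and
$p_{q+2}$ is not.
\end{proposition}

\begin{proof}
In degree $m$, the ideal $J$ is $\pp_{i-1}\pp_i+\pp_i^3$ if $i\geq2$, and
$\pp_1^2+\pp_1\pp_2^2$ if $i=1$. It is asymmetric at $i$ and $i'$ and at no other
index. By lemma \ref{family}, the set $\Sigma$ contains $a$ and $a_{i'}$, and its
other elements are at least $2a$. So $\Sigma_1$ contains $\e=a_{i'}-a$ and $a$,
and its other elements are at least $a$. As $a/\e$ is irrational, we get
$\mu_1=\cdots=\mu_q=\e$ and $\mu_{q+1}=a-q\e$. Therefore
$\mu_1+\cdots+\mu_{k-1}<a$ exactly when $k\leq q+1$.
\end{proof}

If $a_{i'}>2a$ then already $p_2$ moves. By letting $a_{i'}$ decrease towards
$a$, we can make any $p_k$ with $k\geq2$ the first point which moves, without
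changing the subscheme.

\begin{proposition}\label{large}
Let $\dd=\prod_{j\neq i}\pp_j$ and let $g$ be general. Then $J$ is asymmetric at
every index. All of the $p_k$ are Borel-fixed if and only if
$\tau\{a_1,\ldots,a_n\}\leq2a$.
\end{proposition}

\begin{proof}
For a non-zero monomial ideal and $0\leq j\leq n$, let $o_j$ be the least degree
of its monomials in the variables $x_0,\ldots,x_{j-1}$. This number is additive
on products, and it can be read off in any large degree. If $J$ were not
asymmetric at $j$, we could replace $x_{j-1}$ by $x_j$ in every monomial of
$J_m$, and then $o_j(J)=o_{j-1}(J)$. But $o_j\geq o_{j-1}$ on each factor of
$\dd\,Q(x_{i-1},x_{i-1})$. The inequality is strict on $\pp_j$ if $j\neq i$, and
on $Q(x_{i-1},x_{i-1})$ if $j=i$. So $J$ is asymmetric at every index.

It follows that $\Sigma$ contains all the gaps and consists of sums of gaps. By
lemma \ref{tau}(i), $\tau(\Sigma)=\tau\{a_1,\ldots,a_n\}$. Since $\mu_0=a$, lemma
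\ref{family}(iii) gives the result.
\end{proof}


\section{Galligo's theorem to all orders}\label{sec:main}

We can now prove the main theorem. Informally, the argument runs like this.
Acting by $U_\alpha$ changes the coordinates of $\gamma$ by a relative error of
order $t^{w\cdot\alpha}$. The first blowup only records ratios of coordinates, so
it does not see this error. Each later blowup magnifies the error by at most
$t^{-\mu_k}$, and the question is whether $\mu_1+\mu_2+\cdots$ ever reaches
$w\cdot\alpha$. For integer weights this series diverges. For irrational weights,
Euclid's algorithm bounds it by any element of $\Sigma$ which is incommensurable
with $\mu_0$. The orbit of the limit point $p_0$ supplies such an element, of
exactly the size we need.

\begin{theorem}\label{main}
Let $w$ be an irrational weight vector with smallest gap $a_i$. Let
$z\in\Hilb$ and $g\in\Omega$, let $p_0,p_1,\ldots$ be the infinitely near points
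of the path $\lambda gz$, and let $J$ be the initial ideal.
\begin{itemize}
\item[(i)] If $J$ is asymmetric at $i$ and the tangent vector is not of type
$\D_i$, then every $p_k$ is Borel-fixed.
\item[(ii)] If $J$ is asymmetric at every index, then every $p_k$ is fixed by the
codimension one subgroup $\{h\in\Bor\mid h_{i-1,i}=0\}$. If moreover
\begin{equation}\label{range}
   \tau\{a_1,\ldots,a_n\}\leq2a_i,
\end{equation}
then every $p_k$ is Borel-fixed.
\item[(iii)] Let $K$ have characteristic $0$ and let $n\geq2$. For every
irrational $w$ there is a subscheme of $\P^n$ for which, with $g$ general, some
$p_k$ is not Borel-fixed. Whenever (\ref{range}) fails, it can be chosen so that
$J$ is asymmetric at every index.
\end{itemize}
\end{theorem}

\begin{proof}
Since $w$ is irrational, the value of a monomial function determines its type.
So all moduli have type $0$, and $\M_0$ is empty. By theorem \ref{criterion}, the
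torus fixes every $p_k$. Each sum $\mu_j+\cdots+\mu_{k-1}$ with $j\geq1$ is
strictly less than $\tau(\Sigma)-\mu_0$. Hence $U_\alpha$ also fixes every $p_k$,
provided that
\begin{equation}\label{enough}
   \tau(\Sigma)-\mu_0\leq w\cdot\alpha .
\end{equation}

(i) By lemma \ref{asym} we have $a_i\in\Sigma$. The type $\beta$ of the tangent
vector is not $\D_i$, so $\mu_0=w\cdot\beta<a_i$. If $\mu_0/a_i$ were rational,
then the integer vector $\beta$ would equal $(\mu_0/a_i)\D_i$, which is impossible
as $0<\mu_0/a_i<1$. Lemma \ref{tau} now gives
\[
   \tau(\Sigma)\leq\tau\{\mu_0,a_i\}=\mu_0+a_i .
\]
Every positive root has $w\cdot\alpha\geq a_i$, so (\ref{enough}) holds for all of
them.

(ii) By (i) we may assume that the tangent vector has type $\D_i$, so that
$\mu_0=a_i$. All the gaps lie in $\Sigma$. For $j\neq i$ we get
$\tau(\Sigma)\leq\tau\{a_i,a_j\}=\mu_0+a_j$. Every positive root
$\alpha\neq\D_i$ has $w\cdot\alpha\geq a_j$ for some $j\neq i$, and so it
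satisfies (\ref{enough}). These groups $U_\alpha$, together with $\Tor$, generate
the stated subgroup. If (\ref{range}) holds, then
$\tau(\Sigma)\leq\tau\{a_1,\ldots,a_n\}\leq\mu_0+a_i$, and $\D_i$ satisfies
(\ref{enough}) as well.

(iii) This is contained in propositions \ref{small} and \ref{large}.
\end{proof}

Both hypotheses of (i) are needed. The example of proposition \ref{small}
satisfies the first, and the three points of section \ref{sec:crit} satisfy the
second.

Condition (\ref{range}) can be made explicit. Let $n\geq2$. One step of the
algorithm and lemma \ref{tau}(iii) turn it into
\begin{equation}\label{range2}
   \tau\{a_j-a_i\mid j\neq i\}\leq a_i .
\end{equation}
For $n=2$ the left side is infinite. For $n\geq3$ let $a'$ and $a''$ be the next
two smallest gaps. By lemma \ref{tau}, the inequality $a'+a''\leq3a_i$ implies
(\ref{range2}), and for $n=3$ it is equivalent to it. In particular, for $n\geq3$
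the condition holds for all irrational weights near $(n,n-1,\ldots,0)$.

Next we return to integer weights, the setting of \cite{sherman}.

\begin{corollary}\label{integer}
Let $k\geq1$ and suppose that $w$ distinguishes monomials in degree $2^km$. Let
$a_i$ be its smallest gap and let $g\in\Omega$. Then $p_0,\ldots,p_k$ are
Borel-fixed in each of the following cases:
\begin{itemize}
\item[(i)] $J$ is asymmetric at $i$ and the tangent vector is not of type $\D_i$;
\item[(ii)] $J$ is asymmetric at every index, $n\geq3$, and $a'+a''<3a_i$.
\end{itemize}
\end{corollary}

\begin{proof}
By induction, the type of an element of $\Y_l$ is a difference of two exponent
vectors of degree $2^lm$. So for $l<k$, two elements of $\Y_l$ of different types
have different values. An irrational $w'$ close enough to $w$ therefore gives the
same $\F$ and $\Omega$, the same $\Y_l$ and $\M_l$ for $l\leq k$, and the same
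choices of $\pi_l$ for $l<k$. By lemma \ref{chart} it gives the same points
$p_0,\ldots,p_k$. The gaps of $w$ are distinct, since $w$ distinguishes monomials
in degree $2$. So the hypotheses pass to $w'$, and theorem \ref{main} applies.
\end{proof}

For large sets of general points no restriction on the weight is needed.

\begin{corollary}\label{points}
Let $n\geq2$ and let $w$ be irrational. There is a $d_0$ such that, if $z$
consists of $d\geq d_0$ general points of $\P^n$ and $g\in\Omega$, then every
$p_k$ is Borel-fixed.
\end{corollary}

\begin{proof}
We may assume that $w_n=0$ and $m\geq d$. Let $0=\nu_1<\nu_2<\cdots$ be the
weights of the monomials in $x_0,\ldots,x_{n-1}$. Since $w_0/w_1$ is irrational,
$\nu_{l+1}-\nu_l$ tends to $0$. The first $l$ of these monomials are closed under
taking divisors, so they have degree less than $l$. By the example in section
\ref{sec:hilb}, the set $\R$ consists of the homogenizations of the first $d$, all
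coordinates are essential, and $\mu_0=\nu_{d+1}-\nu_d$.

For large $d$ we thus have $\mu_0<a_i$. There is also an $l$ with
\[
   \nu_l+w_i\leq\nu_d<\nu_l+w_{i-1}.
\]
The standard monomial $\x^B$ of weight $\nu_l+w_i$ is divisible by $x_i$, and
$B+\D_i\in\F$. Hence $a_i\in\Sigma$, and in characteristic $0$ the ideal $J$ is
asymmetric at $i$. In any characteristic, the facts $a_i\in\Sigma$ and
$\mu_0<a_i$ are all that the proof of theorem \ref{main}(i) uses.
\end{proof}

We close with two comments. The first concerns the Gr\"obner fan. The proof of
corollary \ref{integer} shows that $p_0,\ldots,p_k$ are constant on the open
chambers of a finite fan in the space of weights, as Sherman noted for $k=1$. No
finite fan governs all orders at once. Take $n=4$ and write $b_1,b_2,b_3$ for the
numbers $a_j-a_i$ with $j\neq i$. For an integer $q\geq1$ consider the open cone
\[
   qb_1<b_2,\qquad qb_1<b_3,\qquad b_2+b_3<(2q+1)b_1 .
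\]
There the first $q$ minima equal $b_1$, and lemma \ref{tau}(ii) and (iii) give
$\tau\{b_1,b_2,b_3\}=b_2+b_3-qb_1$ for irrational $w$. So the boundary of the
region (\ref{range2}) contains open pieces of infinitely many distinct
hyperplanes. Among the weights with smallest gap $a_i$, this region is exactly
where all the $p_k$ are Borel-fixed for the single subscheme of proposition
\ref{large}.

The second comment is that the exceptions arise only because we blow up one point
out of a family which moves with $g$. They disappear if we blow up the whole
family. Let $w$ be irrational and let $X'_0$ be the closure of $Gz$. Given $X'_k$,
let $C_k$ be the closure of the set of limits of the paths $\lambda y$ with
$y\in X'_k$ general, and let $X'_{k+1}$ be the blowup along $C_k$. Then
\emph{$\Bor$ fixes every $C_k$ pointwise}. Indeed, suppose inductively that $X'_k$
is an irreducible $\Bor$-stable subvariety of the projective space of a
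$\Bor$-module. Choose coordinates which are eigenvectors for $\Tor$, ignore those
vanishing on $X'_k$, and take $y$ where none of the others vanishes. The limit of
$\lambda y$ keeps the coordinates with the least power of $t$. These have a common
character, because $w$ is irrational and scalar matrices act trivially on $X'_k$.
So $\Tor$ fixes the limit. For a positive root $\alpha$, the point
$u_\alpha(st^{w\cdot\alpha})y$ reduces to $y$, and by (\ref{commute}) the paths
$u_\alpha(s)\lambda y$ and $\lambda y$ have the same limit. Thus $\Bor$ fixes $C_k$
pointwise, and $C_k\neq X'_k$ since $\gamma$ is not constant. The forms of a large
degree vanishing on $C_k$ embed $X'_{k+1}$ equivariantly, and the induction
continues.


\end{document}
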